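# Spin entanglement beyond the dephasing limit in a pair of NV centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangling gates between dipolar-coupled nitrogen-vacancy (NV) centers are judged against a coherence limit that is linear in the ratio of dephasing rate to coupling. Dolde *et al.* came close to this limit with optimal control. We show analytically that their register of thirty six levels is large enough to remove it, even for white noise. Let $r$ be the geometric mean of the two electron dephasing rates divided by the coupling, and let local operations be ideal. Every protocol that uses two levels per center has Bell-state infidelity at least $r/2$ for $r\le1$, whatever pulses, feedback or postselection it employs. With all six levels of each center, an explicit unitary sequence gives a controlled-Z gate whose error is quadratic in the dephasing rates. It needs no measurement or reset. With level-selective readout, the Bell-state fidelity can be brought arbitrarily close to one for every $r<1$, which is the whole range in which the centers can be entangled. For $r<0.786$ the same holds for a deterministic gate, in mean time polynomial in the inverse error. At the parameters of Dolde *et al.*, the calculated Bell-state fidelity rises from $0.900$ to more than $0.999$.

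---

Diamond spin registers can be joined through the magnetic dipolar coupling of neighboring NV centers. This coupling acts through the same spin component as magnetic noise, so the electrons dephase for as long as they interact. Dolde *et al.* [1] used optimal control to reach a Bell-state fidelity of $0.824\pm0.015$. They calculated a limit of $0.849$ from dephasing and imperfect initialization. The best gate reported since, by Joas *et al.* [2], has fidelity $0.960\pm0.025$ and a calculated coherence limit of $0.991$. Both limits are first order in the dephasing rates. Dynamical decoupling reduces these rates only until the remaining noise is white.

Two general remedies are known. One is to purify noisy entanglement. The nested pumping of Dür and Briegel uses 8 to 32 levels per node [3], and schemes that pump bit and phase errors in turn use at least three qubits per node [4,5]. Two qubits per node suffice when only one type of error occurs [6]. Gefen *et al.* [7] removed dephasing on one side of an Ising gate by repeated measurements, and left dephasing on both sides as an open problem. The other remedy is to let the errors pass through the gate in a correctable form [8]. Gates of this kind have been designed for oscillators [9] and high-spin systems [10,11]. A $^{15}$NV center, however, has only six levels, and both centers dephase. Its spin 1 is also too small to correct its own dephasing, which takes at least four levels.

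Here we give two constructions that fit into this register. The first is unitary and has a second-order error. The second uses readout and has no error floor. We also bound all two-level protocols, which shows that neither gain can be obtained by optimizing the existing gates. The work is theoretical: every new number below is an evaluation of a formula derived in the appendices.

Each center $j=1,2$ has an electron spin 1 and a nuclear qubit. We write $S_j$ for the electron operator $S_z$, with eigenstates $|m\rangle$, $m=0,\pm1$, and $Z_j$ for the nuclear Pauli operator. During a free evolution period, which we call a *wait*,

$$
\dot\rho=-iJ[S_1S_2,\rho]+\sum_{j}\gamma_j\Big(S_j\rho S_j-\tfrac12\{S_j^2,\rho\}\Big),
\qquad r:=\frac{\sqrt{\gamma_1\gamma_2}}{J}. \tag{1}
$$

Here $J=2\pi\nu$ is the dipolar coupling and $\gamma_1,\gamma_2>0$. As in the usual calculation of a coherence limit, operations within a center are taken to be instantaneous and exact (see Methods).

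We begin with the limit of existing designs. A *two-level protocol* keeps the quantum information of each center in two eigenstates of $S_z$ during every wait. Between waits it may use any local operations, classical communication and postselection. The sequences of Refs. [1,2], with ideal pulses, are of this kind. For $r\le1$, every such protocol that starts from a separable state has Bell-state fidelity

$$
F\le 1-\frac r2 \tag{2}
$$

(Appendix B). This holds for any duration and any nonzero success probability.

Our first construction uses the nucleus as the qubit and all three electron levels to absorb the noise. The electron starts in an equal superposition of its levels. Three waits of length $1/(3\nu)$ follow. Each uses a different cyclic permutation of the levels, and the nucleus sets the sign of $m$. The electron-dependent phases then add up to multiples of $2\pi$, leaving an Ising gate on the nuclei. A single dephasing event moves the electron to an orthogonal state, where a conditional rotation undoes its effect on the nucleus.

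Two such blocks give a controlled-Z gate on arbitrary nuclear states, in a total coupling time $2/\nu$. The gate is exact except with probability

$$
\varepsilon\le\frac49\,\frac{\gamma_1^2+\gamma_2^2}{\nu^2}+\frac{2\eta}{3}\,\frac{\gamma_1+\gamma_2}{\nu}, \tag{3}
$$

where $\eta$ is the probability that an electron is initialized in a wrong level (Appendix C). Both terms are of second order in the imperfections. The sequence needs only open-loop coherent control, the type of control used in Ref. [1]. For the pair of Ref. [2] and $\eta=0$, it gives $\varepsilon<1.2\times10^{-3}$. This is more than seven times smaller than the coherence limit of that pair, and less than half of the smallest error allowed by Eq. (2). The pair of Ref. [1] is too weakly coupled for Eq. (3) to give a gain.

Next we allow a *test*: a projective measurement that asks whether an electron is in one chosen level. It leaves the other two levels and the nucleus coherent. Define

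$$
|b\rangle=\frac{|{+1}\rangle+|{-1}\rangle}{\sqrt2},\qquad |d\rangle=\frac{|{+1}\rangle-|{-1}\rangle}{\sqrt2},
$$

and use $|0\rangle,|b\rangle$ as the electron qubit. One round of our *parity filter* has three steps:

1. Wait for a time $t$, with $0<Jt\le\pi/2$.
2. Test both electrons for $|b\rangle$, and restart if either is found there.
3. Exchange $|b\rangle$ and $|d\rangle$ on both centers.

The state $|00\rangle$ always passes. The state $|bb\rangle$ can pass because the coupling drives it to $|dd\rangle$. The states $|0b\rangle$ and $|b0\rangle$ pass only through noise. The filter thus checks the parity of the electron pair without a second entangled pair and without using the nuclei.

After $n$ successful rounds on a suitable product state, the electron Bell-state fidelity is exactly

$$
F_n=\frac{1+v^n}{2(1+u^n)},\qquad u=\frac{\sqrt{\sinh x_1\sinh x_2}}{D},\qquad v=\frac{\sin\theta}{D} \tag{4}
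$$

(Appendix D). Here $\theta=Jt$, $x_j=\gamma_jt$, and

$$
D^2=\sin^2\theta\,\cosh x_1\cosh x_2+\cos^2\theta\,\sinh x_1\sinh x_2 .
$$

For the pair of Ref. [1], $t=1/(4\nu)$ gives $u=0.09085$ and $v=0.99231$. Three rounds then yield $F_3=0.988$ with success probability $0.19$. With polarized nuclei, these three rounds can also be run as one unitary sequence followed by a single readout.

Further rounds keep suppressing parity errors, while phase errors slowly accumulate. The nuclei are still free, and we use them to remove the phase errors by repeated parity measurements, as in Refs. [5,6]. This gives our main result (Appendix E). Over all protocols on the thirty six levels that use local unitaries, tests and classical feedback, the nuclear Bell-state fidelity obeys

$$
\sup F=\begin{cases}1,& r<1,\\[2pt] 1/2,& r\ge1.\end{cases} \tag{5}
$$

The second line is known and holds for registers of any size [12,13]. The first line would follow from standard distillation if the memory were unlimited [14]. The new content is that six levels per center suffice, for every target fidelity and all the way to the threshold. Initialization sets no limit either, since tests and feedback prepare pure local states.

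The filtered pairs also implement gates. If

$$
r^2<\frac{\sqrt5-1}{2}, \tag{6}
$$

which includes all $r\le0.786$, then for every $\varepsilon>0$ there is a controlled-Z gate on the nuclei with process infidelity at most $\varepsilon$. The gate is deterministic, because failed filter attempts never touch the nuclei. At fixed $J,\gamma_1,\gamma_2$ its mean coupling time is polynomial in $1/\varepsilon$. For spin-1 centers with one nuclear qubit each, this solves the two-sided dephasing problem of Ref. [7] throughout the range (6). Table I compares the protocols for the two measured pairs.

**Table I. Infidelities of the protocols.** Calculated entries refer to a Bell state, with ideal initialization. The filter uses $t=1/(4\nu)$, and $N$ is the number of filtered pairs consumed.

| | Pair of Ref. [1] | Pair of Ref. [2] |
|---|---|---|
| $\nu$ (kHz) | $4.93$ | $119.8$ |
| $\gamma_1,\gamma_2$ (s$^{-1}$) | $3333,\ 973$ | $4405,\ 4202$ |
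| $r$ | $0.0581$ | $0.00572$ |
| Measured in that work | $0.176$ | $0.040$ (gate) |
| Standard gate, ideal pulses | $0.100$ | $8.9\times10^{-3}$ |
| Any two-level protocol, Eq. (2) | $\ge2.9\times10^{-2}$ | $\ge2.8\times10^{-3}$ |
| Unitary gate, Eq. (3) | no gain | $\le1.2\times10^{-3}$ |
| Filter alone, $n=3$, Eq. (4) | $1.2\times10^{-2}$ | $6.1\times10^{-5}$ |
| Filter and nuclei, $n=4$, $N=3$, Eq. (E2) | $\le9.0\times10^{-4}$ | $\le4\times10^{-8}$ |

In conclusion, the linear coherence limit comes from using two levels per center. The third electron level and the host nucleus reduce the dephasing error to second order under unitary control. With level-selective readout they make it arbitrarily small. The price is a longer sequence and more local operations: the last row of Table I needs a mean coupling time of up to $5.3$ ms for the pair of Ref. [1]. In a real device, local errors and spin relaxation would dominate the smallest entries. Our results improve on the calculated limits of Refs. [1,2], and the measured record remains that of Ref. [2].

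## Methods

The model isolates electron dephasing. It omits electron relaxation, nuclear decoherence, charge conversion, and the errors and duration of local operations. These effects matter in present devices. For example, the electron–nuclear gate of Ref. [1] lasts $6\ \mu$s, whereas a wait in our unitary gate would last $2.8\ \mu$s for the pair of Ref. [2].

Repeated tests require a readout that preserves the undetected levels. Resonant excitation at low temperature [15] is the natural candidate. The off-resonant readout of Refs. [1,2] does not have this property. Equation (3) requires no readout.

We convert the published coherence times into white-noise rates. Reference [1] gives double-quantum times of $150$ and $514\ \mu$s. Reference [2] gives single-quantum times of $454$ and $476\ \mu$s. Its centers contain $^{14}$N, of whose three levels we use two.

## Appendix A: Evolution of the coupled pair

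All terms of Eq. (1) commute. A wait of length $t$ is therefore the average of conjugation by

$$
\exp(-iJtS_1S_2-i\phi_1S_1-i\phi_2S_2). \tag{A1}
$$

The $\phi_j$ are Gaussian with mean zero and variance $\gamma_jt$. They are independent for different centers and different waits. Known local terms that commute with $S_j$, including the secular hyperfine coupling, can be undone by a local unitary after each wait, so we omit them.

The coherence between $m$ and $m'$ decays at the rate $\gamma_j(m-m')^2/2$. Hence $\gamma_j=2/T_{2}=1/(2T_{2\mathrm{dq}})$.

The standard gate takes $\tau=1/(8\nu)$ on the levels $m=\pm1$, and $\tau=1/(2\nu)$ on $m=0,1$. Its Bell-state fidelity is $\prod_j(1+e^{-\tau/T_j})/2$, where $T_j$ is the coherence time of the levels used. This equals $0.991$ for Ref. [2], as quoted there. It equals $0.900$ for Ref. [1]. Multiplying by the two initial polarizations of $0.97$ gives $0.847$, close to the limit $0.849$ quoted there.

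For completeness we derive the known second line of Eq. (5). Let $r=1$, and let $\xi$ be a circular complex Gaussian with $\mathbb E|\xi|^2=t$. Set

$$
K(\xi)=e^{\xi\sqrt{\gamma_1}S_1-\gamma_1tS_1^2/2}\otimes e^{-i\xi^*\sqrt{\gamma_2}S_2-\gamma_2tS_2^2/2}.
$$

Since $\mathbb E\,e^{a\xi+b\xi^*}=e^{abt}$, the map $\rho\mapsto\mathbb E\,K\rho K^\dagger$ multiplies $|m_1m_2\rangle\langle m_1'm_2'|$ by

$$
\exp\Big[-iJt(m_1m_2-m_1'm_2')-\tfrac t2\sum_j\gamma_j(m_j-m_j')^2\Big].
$$

This is exactly a wait. Its Kraus operators are products, so it preserves separability. The case $r>1$ only adds local dephasing. Separable states have $F\le1/2$, and a product state attains this value.

## Appendix B: Limit of two-level protocols

For a positive two-qubit operator $\rho$, let $\tilde\rho=(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$. Let $\lambda_0\ge\dots\ge\lambda_3$ be the square roots of the eigenvalues of $\rho\tilde\rho$, and put $\Lambda=\sum_i\lambda_i$. We use four standard facts.

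* The concurrence $C=\max(0,2\lambda_0-\Lambda)$ is convex [16]. Normalized states obey $F\le(1+C)/2$ [17].
* $\Lambda$ is the root fidelity of $\rho$ and $\tilde\rho$. It is therefore concave and at most $\operatorname{Tr}\rho$.
* A local filter $\rho\mapsto(X\otimes Y)\rho(X\otimes Y)^\dagger$ multiplies every $\lambda_i$ by $|\det X\det Y|$ [18].
* An invertible local filter brings any full-rank $\rho$ to a normalized Bell-diagonal state, whose weights are its $\lambda_i$ [18].

For $r\le1$, the set $\mathcal K=\{\rho\ge0:\ C\le(1-r)\Lambda\}$ is thus a closed convex cone. It contains the separable states and is preserved by every map with product Kraus operators. Its normalized members obey Eq. (2). It remains to show that waits preserve $\mathcal K$.

On two levels, $S_j=c_j+d_j\sigma_z$ with $d_j>0$. Up to local rotations, Eq. (1) keeps its form with $S_j\to\sigma_z$, $J\to Jd_1d_2$ and $\gamma_j\to\gamma_jd_j^2$. This leaves $r$ unchanged, so we take $S_j=\sigma_z$.

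By continuity we may add a small multiple of the identity to $\rho$. The state then has full rank throughout the wait, because the evolution is unital. Put $g=\lambda_0/\Lambda$. Membership in $\mathcal K$ means $g\le1-r/2$. It suffices to prove $\dot g\le0$ whenever $g>1-r/2$. At such times $g>1/2$, so $\lambda_0$ is simple and $g$ is differentiable.

Fix such a time. Choose a constant filter $X\otimes Y$ that makes the state at this time a normalized Bell-diagonal state $\varrho$. Arrange weight $p_0=g$ on the singlet $|\psi\rangle$, and let $p_k$ be the weight on $(\sigma_k\otimes1)|\psi\rangle$, $k=1,2,3$. Write

$$
A=X\sigma_zX^{-1}=\sum_ka_k\sigma_k,\qquad B=Y\sigma_zY^{-1}=\sum_kb_k\sigma_k,
$$

with complex coefficients. These operators act on centers 1 and 2 respectively, and

$$
\dot\varrho=-iJ(AB\varrho-\varrho A^\dagger B^\dagger)+\gamma_1(A\varrho A^\dagger-\varrho)+\gamma_2(B\varrho B^\dagger-\varrho).
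$$

First-order perturbation of the simple eigenvalue $p_0^2$ of $\varrho\tilde\varrho$ gives $\dot\lambda_0=\langle\psi|\dot\varrho|\psi\rangle$. Also $\dot\Lambda=\operatorname{Tr}\dot\varrho$, because the smooth nonnegative function $\operatorname{Tr}\varrho-\Lambda$ vanishes at this time.

Define

$$
h_k=-2J\operatorname{Im}(a_kb_k),\qquad \Gamma_k=\gamma_1|a_k|^2+\gamma_2|b_k|^2\ \ge\ r|h_k| .
$$

The marginals of $\varrho$ are maximally mixed, and $\operatorname{Tr}(\varrho\,\sigma_k\otimes\sigma_l)=\delta_{kl}(1-2p_0-2p_k)$. Therefore

$$
\dot\lambda_0=\sum_k(h_kp_0+\Gamma_kp_k)-(\gamma_1+\gamma_2)p_0,
$$

$$
\dot\Lambda=\sum_k\big[h_k(2p_0+2p_k-1)+\Gamma_k\big]-(\gamma_1+\gamma_2).
$$

Since $\Lambda=1$ at this time, $\dot g=\dot\lambda_0-p_0\dot\Lambda$, and so

$$
\begin{aligned}
\dot g&=\sum_k\big[2h_kp_0(1-p_0-p_k)-\Gamma_k(p_0-p_k)\big]\\
&\le\sum_k|h_k|\big[2p_0(1-p_0-p_k)-r(p_0-p_k)\big].
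\end{aligned}
$$

The last bracket equals $p_0[2(1-p_0)-r]-p_k(2p_0-r)$. It is negative for $p_0>1-r/2$ and $r\le1$. This proves Eq. (2).

## Appendix C: Unitary entangling sequence

**One block.** Label the levels of a center by $|m,s\rangle$, where $s=\pm1$ is the eigenvalue of $Z$. For $k=0,1,2$, let $a_k(m)\in\{-1,0,1\}$ be congruent to $m+k$ modulo 3. Then

$$
\sum_ka_k(m)a_k(m')=3\delta_{mm'}-1. \tag{C1}
$$

Let $P_l$ project on the electron state $|f_l\rangle=3^{-1/2}\sum_me^{2\pi ilm/3}|m\rangle$, for $l=0,\pm1$. Define the local unitaries

$$
R_k|m,s\rangle=|s\,a_k(m),s\rangle,\qquad Q=P_0\otimes1+(1-P_0)\otimes Z .
$$

A block consists of the following steps, applied to both centers:

1. Apply $Q$.
2. For $k=0,1,2$: apply $R_k$, wait for $t_0=1/(3\nu)$, and apply $R_k^\dagger$.
3. Apply $Q$.

We have $R_k^\dagger S_zR_k=Za_k$, and these three operators commute. Because $Jt_0=2\pi/3$, Eqs. (A1) and (C1) show that the coupling contributes

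$$
\exp\Big[-\frac{2\pi i}{3}Z_1Z_2\,(3\delta_{m_1m_2}-1)\Big]=e^{i\chi Z_1Z_2},\qquad\chi=\frac{2\pi}3 .
$$

This is independent of the electron states and commutes with $Q$. The block therefore equals $e^{i\chi Z_1Z_2}$ times one noise operator $Qe^{-iZ\Phi}Q$ on each center. Here $\Phi(m)=\sum_k\phi^{(k)}a_k(m)$, and $\phi^{(k)}$ is the random phase of wait $k$.

**The noise.** By Eq. (C1), $s\Phi(m)-s'\Phi(m')$ has variance $\gamma t_0[4-2ss'(3\delta_{mm'}-1)]$. Put $\kappa=e^{-\gamma t_0}$. Averaging over $e^{-iZ\Phi}$ multiplies $|m,s\rangle\langle m',s'|$ by the following factors.

| | $m=m'$ | $m\ne m'$ |
|---|---|---|
| $s=s'$ | $1$ | $\kappa^3$ |
| $s\ne s'$ | $\kappa^4$ | $\kappa$ |

The diagonal part of every $P_l$ is $\frac13\sum_{l'}P_{l'}$. Conjugation by $Q$ leaves $P_l\otimes|s\rangle\langle s'|$ unchanged if $s=s'$. Otherwise it multiplies it by $\zeta_l$, where $\zeta_0=1$ and $\zeta_{\pm1}=-1$. The averaged noise thus maps $P_l\otimes|s\rangle\langle s'|$ to $\sum_{l'}T^\pm_{ll'}P_{l'}\otimes|s\rangle\langle s'|$. The sign is that of $ss'$, and

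$$
T^+_{ll'}=\kappa^3\delta_{ll'}+\frac{1-\kappa^3}3,\qquad
T^-_{ll'}=\kappa\,\delta_{ll'}+\frac{\kappa^4-\kappa}3\,\zeta_l\zeta_{l'} .
$$

This is a classical random process. With probability $(T^+_{ll'}+T^-_{ll'})/2$, the electron moves from $l$ to $l'$ and the nucleus is untouched. With probability $(T^+_{ll'}-T^-_{ll'})/2$, it makes the same move and the nucleus suffers a $Z$ error. These numbers are nonnegative because the map is completely positive.

Put $y=1-\kappa\le\gamma/(3\nu)$. Summing over $l'$, the probability of a nuclear error is

$$
\frac{3-4\kappa+\kappa^4}{6}=\frac{y^2(\kappa^2+2\kappa+3)}6\le y^2\quad(l=0),
\qquad
\frac{3-2\kappa-\kappa^4}{6}\le y\quad(l\ne0).
$$

The probability of leaving $l=0$ is $2(1-\kappa^3)/3\le2y$.

**The full gate.** Each electron starts in a mixture of its levels, uncorrelated with the nuclei, with weight $1-\eta$ on $|0\rangle$. Rotate $|m=l\rangle$ to $|f_l\rangle$. Then apply a block, a rotation $L=e^{-i\beta\sigma_y/2}$ of nucleus 1 with $\cos\beta=1/3$, and a second block.

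An electron has $l\neq0$ with probability $\eta$ before the first block, and at most $\eta+2y$ before the second. The probability of any nuclear error on its center is therefore at most

$$
(y^2+\eta y)+\big(y^2+(\eta+2y)y\big)=4y^2+2\eta y .
$$

Adding the two centers gives Eq. (3).

Without an error, nucleus 1 undergoes $G_s=e^{is\chi Z}Le^{is\chi Z}$ when $Z_2=s$. We find

$$
\operatorname{Tr}(G_-^\dagger G_+)=\operatorname{Tr}\big(e^{2i\chi Z}L^\dagger e^{2i\chi Z}L\big)=2(\cos^22\chi-\sin^22\chi\cos\beta)=0 .
$$

Thus $G_-^\dagger G_+$ has eigenvalues $\pm i$. The gate is controlled-Z up to fixed single-qubit rotations.

## Appendix D: Parity filter

We have $S_z|0\rangle=0$, $S_z|b\rangle=|d\rangle$ and $S_z|d\rangle=|b\rangle$. Fix the phases in Eq. (A1). In the basis $|00\rangle,|0b\rangle,|b0\rangle,|bb\rangle$, a successful round acts as

$$
\operatorname{diag}(1,\,-i\sin\phi_2,\,-i\sin\phi_1,\,w),
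\qquad
w=-i\sin\theta\cos\phi_1\cos\phi_2-\cos\theta\sin\phi_1\sin\phi_2 .
$$

The Gaussian averages are

$$
\omega_j:=\mathbb E\sin^2\phi_j=e^{-x_j}\sinh x_j,\qquad
\Omega:=\mathbb E|w|^2=e^{-x_1-x_2}D^2,\qquad
\mathbb Ew=-ie^{-(x_1+x_2)/2}\sin\theta .
$$

A round multiplies the four populations by $1,\omega_2,\omega_1,\Omega$. It multiplies the coherence $|bb\rangle\langle00|$ by $\mathbb Ew$. The coherences between all other pairs of states vanish, since every term in their factors is odd in $\phi_1$ or $\phi_2$. The quantities in Eq. (4) are $u=\sqrt{\omega_1\omega_2/\Omega}$ and $v=|\mathbb Ew|/\sqrt\Omega\le1$.

Start electron $j$ in a state proportional to $|0\rangle+\sqrt{\alpha_j}\,|b\rangle$, with

$$
\alpha_1=\Big(\frac{\omega_2}{\omega_1\Omega}\Big)^{n/2},\qquad
\alpha_2=\Big(\frac{\omega_1}{\omega_2\Omega}\Big)^{n/2}.
$$

Write $U=u^n$ and $V=v^n$. After $n$ rounds the populations are proportional to $1,U,U,1$. On the same scale the coherence is $(-i)^nV$, and a local rotation removes its phase.

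Rename $|b\rangle$ as the qubit state $|1\rangle$. The result is a mixture of the Bell states

$$
|e,\lambda\rangle=\frac{|0\rangle|e\rangle+\lambda|1\rangle|1\oplus e\rangle}{\sqrt2},\qquad e\in\{0,1\},\quad\lambda=\pm1,
$$

with weights

$$
p(0,\lambda)=\frac{1+\lambda V}{2(1+U)},\qquad p(1,\lambda)=\frac{U}{2(1+U)} . \tag{D1}
$$

This proves Eq. (4). All $n$ rounds succeed with probability

$$
p_{\rm succ}=\frac{2(1+U)}{(1+\alpha_1)(1+\alpha_2)} . \tag{D2}
$$

The mean coupling time per accepted pair is at most $nt/p_{\rm succ}$, which grows at most exponentially in $n$. For the pair of Ref. [1] at $\theta=\pi/2$, we have $\omega_1=0.1434$, $\omega_2=0.04697$ and $\Omega=0.8163$. Then $p_{\rm succ}=0.194$ for $n=3$ and $0.115$ for $n=4$.

For $n\le3$ the tests can be postponed. Start both nuclei in $|{\uparrow}\rangle$. In round $k=1,2,3$, replace the test by the unitary exchange of $|b,\uparrow\rangle$ with the empty level $|m=k-2,\downarrow\rangle$. Apply step 3 only in the $\uparrow$ sector. Waits conserve $m$ and the nuclear state, so rejected amplitude never returns. At the end, map $|0,\uparrow\rangle,|b,\uparrow\rangle$ unitarily to $|0,\uparrow\rangle,|0,\downarrow\rangle$. Finding both electrons in $|0\rangle$ heralds the state (D1) on the nuclei.

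## Appendix E: Nuclear spin entanglement and gates

As $t\to0$, Eq. (4) gives

$$
\frac uv\to r,\qquad \frac u{v^2}\to r\sqrt{1+r^2}. \tag{E1}
$$

For $r<1$ we can therefore fix $t>0$ with $u<v$. Under condition (6) we can fix $t>0$ with $u<v^2$.

**Parity measurement.** Prepare the state (D1) on the electrons, using tests. On each center, apply a controlled-Z between the electron qubit and the nucleus. Then measure $\sigma_x$ of the electron qubit, with outcome $\mu_j=\pm1$. For the electron state $|e,\lambda\rangle$, the operator on the nuclei is

$$
\frac1{2\sqrt2}\,(\mu_2Z_2)^e\,(1+\lambda\mu_1\mu_2Z_1Z_2).
$$

This is a projective measurement of $z=Z_1Z_2$, reported as $\mu_1\mu_2=\lambda z$. The value $\lambda=-1$ only falsifies the report. Only $e=1$ causes a nuclear error.

**Bell states for every $r<1$.** Start each nucleus in $(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$. The two values of $z$ are equally likely, and each corresponds to a Bell state. Repeat the measurement with $N$ independent pairs, and accept if every report is $+1$.

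Given $z$, one report is $+1$ with probability $(1+zV+U)/[2(1+U)]$. The output is exactly the target if $z=+1$ and all pairs have $e=0$. Hence

$$
\frac1F\le\frac{(1+V+U)^N+(1-V+U)^N}{(1+V)^N}\le e^{NU}+e^{-N(V-U)} .
$$

Choose $N=\lceil(UV)^{-1/2}\rceil$ and let $n\to\infty$. Since $u<v\le1$,

$$
NU\le(u/v)^{n/2}+u^n\to0,\qquad NV\ge(v/u)^{n/2}\to\infty .
$$

Thus $F\to1$, which proves the first line of Eq. (5). The acceptance probability is positive, so restarting on failure delivers the state in finite mean time. We claim no efficiency for this protocol near $r=1$.

**Majority vote.** At small $r$ no nuclear state has to be discarded. Take $N$ odd, and flip nucleus 2 if most reports are $-1$. The probability that some pair has $e=1$ is at most $NU$. Given that none does, the reports are independently wrong with probability $q=(1-V)/2$. A union bound gives

$$
1-F\le NU+\binom N{(N+1)/2}\,q^{(N+1)/2}. \tag{E2}
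$$

For the pair of Ref. [1] and $n=4$, we have $U=6.81\times10^{-5}$ and $q=0.0152$. With $N=3$ this gives the entry in Table I.

**Deterministic gate.** We use the standard remote rotation that consumes one entangled pair [19]. Center 1 applies its controlled-Z and measures $\sigma_x$ as above. This leaves electron 2 in

$$
\frac{|e\rangle+\lambda\mu_1Z_1|1\oplus e\rangle}{\sqrt2},
$$

on which $\sigma_x$ acts as $\lambda\mu_1Z_1$. Center 2 applies $\exp(i\vartheta\mu_1\sigma_xZ_2)$ and measures its electron qubit in the computational basis, with outcome $c\in\{0,1\}$. Center 1 then applies $Z_1^c$. For all outcomes, the net operation on the nuclei is

$$
Z_1^e\exp(i\lambda\vartheta Z_1Z_2)
$$

up to a global phase.

Repeat this with $N$ independent pairs and $\vartheta=\pi/(4NV)$. Given that all pairs have $e=0$, the signs $\lambda$ are independent with mean $V$. The total angle $\Theta$ then has mean $\pi/4$ and variance at most $N\vartheta^2$.

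The target $\exp(i\pi Z_1Z_2/4)$ is locally equivalent to controlled-Z. At angle $\Theta$, the process infidelity is $\sin^2(\Theta-\pi/4)\le(\Theta-\pi/4)^2$. The overall process infidelity is therefore at most

$$
NU+\frac{\pi^2}{16NV^2}.
$$

Choose $N=\lceil1/(V\sqrt U)\rceil$. Using $U\le\sqrt U/V$, this bound is at most

$$
\frac{3\sqrt U}{V}=3\Big(\frac u{v^2}\Big)^{n/2}.
$$

Under condition (6), it falls below $\varepsilon$ for some $n=O(\log(1/\varepsilon))$. The mean coupling time is at most $Nnt/p_{\rm succ}$. By Eq. (D2) this is at most exponential in $n$, and hence polynomial in $1/\varepsilon$.
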